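\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,eucal}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\nc}{\newcommand}
\nc{\on}{\operatorname}
\nc{\BA}{\mathbb A}\nc{\BC}{\mathbb C}\nc{\BG}{\mathbb G}
\nc{\BP}{\mathbb P}\nc{\BU}{\mathbb U}\nc{\BZ}{\mathbb Z}
\nc{\cD}{\mathcal D}\nc{\CF}{\mathcal F}\nc{\CK}{\mathcal K}
\nc{\CL}{\mathcal L}\nc{\CN}{\mathcal N}\nc{\CO}{\mathcal O}
\nc{\fb}{\mathfrak b}\nc{\fg}{\mathfrak g}\nc{\fn}{\mathfrak n}
\nc{\ft}{\mathfrak t}\nc{\fS}{\mathfrak S}\nc{\bq}{\mathbf q}
\nc{\oZ}{\mathring Z}\nc{\oM}{\mathring M}
\nc{\CZ}{{}^C\!\mathring Z}\nc{\tZ}{\widetilde Z}
\nc{\AJ}{\on{AJ}}\nc{\Res}{\on{Res}}\nc{\Ind}{\on{Ind}}
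\nc{\Tad}{T^{\on{ad}}}

\begin{document}

\title{Elliptic zastava and the Euler form}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Finkelberg, Matviichuk and Polishchuk
that identifies reduced elliptic zastava with reduced Coulomb zastava, and the
symplectic structure of the latter with that of Feigin and Odesskii.
\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

\subsection{Three spaces: general overview}
Throughout, $G$ is a complex group which is simply laced, simply connected and
almost simple, $B$ and $B_-$ are opposite Borel subgroups, $T=B\cap B_-$, and
$E$ is an elliptic curve. The Dynkin diagram has vertex set $I$ and is given an
orientation. Take a $T$-bundle $\CK$ of degree zero on $E$ and a combination
$\alpha=\sum a_i\alpha_i$ of simple coroots with all $a_i>0$. M.~Finkelberg,
M.~Matviichuk and A.~Polishchuk~\cite{fmp} compare three spaces attached to
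such data.

The \emph{open zastava} $\oZ^\alpha_\CK$ parametrizes $G$-bundles with two
generically transversal flags. The \emph{Coulomb open zastava}
$\CZ^\alpha_{\CK'}$ is built from the quiver and from line bundles $\CK'_i$ on
$E$, and is symplectic. Both spaces carry a torus action and map to
$\prod_i\on{Pic}^{a_i}E$. The quotient of the fiber over $\cD=(\cD_i)$ by the
torus is called the \emph{reduction} at level $\cD$. Finally, the
\emph{Feigin--Odesskii moduli space}~\cite{fo} parametrizes flags in
$\Ind_T^G\CK$ with a prescribed associated $T$-bundle, and has a symplectic
structure of its own. The main theorem of~\cite{fmp} has two parts
(Theorems~5.2.1 and~6.4.1 there).

\medskip

A. The reductions of $\oZ^\alpha_\CK$ and $\CZ^\alpha_{\CK'}$ at level $\cD$
are isomorphic, where
$\CK'_i=\CK^{-\alpha_i}\otimes\cD_i\otimes\bigotimes_{i\to j}\cD_j^{-1}$
(Theorem~\ref{A} below).

B. For regular $\CK$, the first reduction is an open part of the
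Feigin--Odesskii moduli space, and the two symplectic structures agree on its
smooth locus (Theorem~\ref{B} below).

\medskip

We prove both parts, for every $\cD$. In~A the torus is the adjoint torus
$\Tad$, as it is in the proof in~\cite[\S5.4]{fmp}. The definitions
in~\cite{fmp} use $T$, which adds a gerbe on each side. These gerbes can differ
(Remark~\ref{gerbe}), so A has to be read with $\Tad$. They have no effect on~B.

\subsection{Earlier proofs}
In~\cite{fmp}, a theorem of I.~Mirkovi\'c~\cite{myz} is used to present the
zastava as the closure of a Segre variety in a projective bundle. Part~A is
obtained by matching two vector bundles summand by summand, in a way compatible
with the Segre equations. Part~B is reduced through Levi subgroups to
$\on{SL}(2)$ and $\on{SL}(3)$, where the two brackets are calculated and compared.

Recently A.~Kalmykov~\cite[\S4]{k} calculated the Feigin--Odesskii bracket off
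the diagonals for all types at once, and related it to an elliptic version of
the homomorphism of~\cite{gklo}. He follows the treatment of $\BP^1$
in~\cite{fkmm}, and works with the Pl\"ucker coordinates of weights $\omega_i$,
$\omega_i-\alpha_i$ and $\omega_i-\alpha_i-\alpha_j$.

\subsection{The present proof}
Let $s_i,t_i$ be the Pl\"ucker coordinates of weights
$\omega_i,\omega_i-\alpha_i$, and let $r_i=t_i/\prod_{i\to j}s_j$. We send a
flag to the values $z_p$ of the $r_i$ at the zeros $w_p$ of the $s_i$. This
identifies the \emph{unreduced} zastava with a Coulomb zastava whose line
bundles depend on the points $w_p$. On a level of the Abel--Jacobi map these
line bundles become constant, which gives~A.

For~B we write down the Hamiltonian vector of an arbitrary covector. The main
observation is that it comes from a rational section of the Borel subalgebra
$\fb_-$, and $\fb_-$ acts on the pair $s_i,t_i$ by triangular matrices. What
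remains is a statement about the right and left weights $\mu_i$ and
$\mu_i-\alpha_i$ of $r_i$:
\[(\mu_i-\alpha_i,\mu_j-\alpha_j)=(\mu_i,\mu_j).\]
It says that the Cartan matrix is the symmetrized Euler form of the quiver. The
calculation (\S\ref{generic}) uses no Levi subgroups, no further Pl\"ucker
coordinates, and no formula for any elliptic function.

Several ingredients are borrowed. The coordinates $z_p$ occur
in~\cite[\S\S6.7, 6.8]{fmp}. They are an oriented form of the coordinates of
S.~Oblezin and L.~Rybnikov on rational zastava~\cite[\S2.3]{bdf}, see
also~\cite{gklo}. Lemma~\ref{pair} is a form of~\cite[Lemma~4.1]{k}, and
covectors are represented by simple poles in~\cite{k} as well.
Proposition~\ref{gen} is known: it follows from~\cite[Theorem~3.1]{bfn2} and the
generation of Coulomb branches by minuscule monopole operators
(\cite[Proposition~6.8]{bfn1}, \cite[Proposition~3.1]{w}); see~\cite{d} for the
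link with the Mirkovi\'c construction. We prove it from scratch, keeping the
codimension two and leading term arguments of these papers, but replacing
homology by an estimate for the order of a pole. The only results on zastava
that we quote are the basic ones listed in~\S\ref{rational}.

\section{Elliptic zastava}

\subsection{Functions on $G/U$}
Let $U$ be the unipotent radical of $B$, and let $\fg,\fb,\fb_-,\ft,\fn$ be the
Lie algebras of $G,B,B_-,T,U$. We normalize the invariant form by
$(\alpha_i,\alpha_i)=2$ and use it to identify $\ft$ with $\ft^*$, and coroots
with roots. The fundamental weights and Chevalley generators satisfy
$(\omega_i,\alpha_j)=\delta_{ij}$ and $(e_i,f_i)=1$. Put
\[\mu_i=\omega_i-\sum_{i\to j}\omega_j,\qquad \chi_{ij}=(\mu_i,\alpha_j).\]
Then $\chi$ is the Euler form: $\chi_{ij}$ is $1$ for $i=j$, is $-1$ for
$i\to j$, and is $0$ otherwise. So $\chi_{ij}+\chi_{ji}=(\alpha_i,\alpha_j)$,
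that is,
\begin{equation}\label{euler}
(\mu_i-\alpha_i,\mu_j-\alpha_j)=(\mu_i,\mu_j).
\end{equation}

Let $\mathsf v_i$ be a highest vector of the fundamental module $V_i$. Define
functions $s_i,t_i,r_i$ on $G/U$ by
\[g\mathsf v_i=s_i(g)\,\mathsf v_i+t_i(g)\,f_i\mathsf v_i+(\text{lower weights}),
\qquad r_i=t_i\Big/\prod_{i\to j}s_j.\]
For $\xi\in\fg$ we write $(\xi F)(g)=\frac d{du}F(e^{u\xi}g)|_{u=0}$.

\begin{lem}\label{weights}
\textup{(a)} If $\xi\in\on{Ad}_g(\tau+\fn)$ with $\tau\in\ft$, then at the
point $gU$
\[\xi s_i=(\omega_i,\tau)s_i,\qquad \xi\log r_i=(\mu_i,\tau).\]

\textup{(b)} If $\xi\in\fb_-$ has Cartan component $h$, then
\[\xi s_i=(\omega_i,h)s_i,\qquad
\xi\log r_i=(\mu_i-\alpha_i,h)+(\xi,e_i)\,s_i/t_i.\]

\textup{(c)} We have $e_is_i=t_i$ and $e_ir_i=0$.
\end{lem}

\begin{proof}
In (a), $\xi$ multiplies each $g\mathsf v_j$ by $(\omega_j,\tau)$. In (b), the
two top components of $\xi g\mathsf v_i$ are $(\omega_i,h)s_i$ and
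$(\omega_i-\alpha_i,h)t_i+(\xi,e_i)s_i$. For (c), note that
$e_if_i\mathsf v_i=\mathsf v_i$, that $\omega_i-2\alpha_i$ is not a weight of
$V_i$, and that $\omega_j-\alpha_i$ is not a weight of $V_j$ for $j\ne i$.
\end{proof}

\subsection{Open zastava}\label{open}
Write $E=\BC/\Gamma$, with coordinate $x$ on $\BC$; residues are taken with
respect to $dx$. Let $E^\alpha=\prod_iE^{(a_i)}$. We list the points of a
colored divisor $D=(D_i)\in E^\alpha$ as $(w_p)_{p\in P}$, where
$P=\bigsqcup P_i$ and $|P_i|=a_i$. The list is defined up to the group $\fS$ of
color preserving permutations. The index $p$ will always have color $i$, and
$q$ will have color $j$. We write $\chi_{pq}=\chi_{ij}$ and $w_{pq}=w_p-w_q$,
and $p\to q$ means $i\to j$. The \emph{diagonals} are the divisors $w_p=w_q$
for $p\ne q$ of any colors.

A point of the open zastava $\oZ^\alpha_\CK$ consists of a $B_-$-bundle whose
associated $T$-bundle is identified with $\CK$, and a generically transversal
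$B$-structure $\varphi$ on the induced $G$-bundle $\CF$, whose associated
$T$-bundle $\CL$ has degree $-\alpha$. The torus $T=\on{Aut}\CK$ acts on
$\oZ^\alpha_\CK$ through $\Tad$.

At such a point, $s_i$ gives a nonzero section of
$\CL^{-\omega_i}\otimes\CK^{\omega_i}$. It identifies this line bundle with
$\CO(D_i)$, where $D_i$ is its divisor, and we get a map
$\pi\colon\oZ^\alpha_\CK\to E^\alpha$. The coordinate $t_i$ is well defined
modulo $s_i$, and gives a section of $\CK^{-\alpha_i}(D_i)|_{D_i}$. So off the
diagonals we can put
\begin{equation}\label{z}
z_p=r_i(w_p)\in\CN^\CK_i|_{w_p},\qquad
\CN^\CK_i=\CK^{-\alpha_i}\Big(D_i-\sum_{i\to j}D_j\Big).
\end{equation}
As $D$ varies, $\CN_i^\CK$ is a line bundle on $E\times E^\alpha$. We identify
$\Tad$ with $\BG_m^I$ by the characters $-\alpha_i$. The $i$-th factor then
rescales the $z_p$ of color $i$.

\subsection{Rational zastava}\label{rational}
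Let $\oZ^\alpha$ be the space of based maps $\BP^1\to G/B$ of degree $\alpha$.
Here $s_i$ and $t_i$ become polynomials $Q_i(x)=\prod_{p\in P_i}(x-w_p)$ and
$R_i(x)$. Put
\[\tZ=\oZ^\alpha\times_{\BA^\alpha}\BA^P,\qquad y_p=R_i(w_p),\qquad
z_p=y_p\Big/\prod_{q:\,p\to q}w_{pq}.\]
We use the following standard facts. For (Z1) see~\cite[\S2]{bfgm}; the others
are collected in~\cite[\S2(i)]{bfn2}, see also~\cite{fkmm,bdf}.

\begin{enumerate}
\item[(Z1)] Zastava data are determined by their restriction to a neighborhood
of $D$. Thus, if $W$ is the interior of a period parallelogram, viewed both in
$E$ and in $\BC$, a trivialization of $\CK|_W$ gives an analytic isomorphism
$\oZ^\alpha_\CK|_{W^\alpha}\simeq\oZ^\alpha|_{W^\alpha}$. It takes $s_i,t_i$ to
$Q_i,R_i \bmod Q_i$. Note that such sets $W^\alpha$ cover $E^\alpha$.

\item[(Z2)] $\oZ^\alpha$ is a smooth affine variety, flat over $\BA^\alpha$.
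Off the diagonals, $\tZ$ is the trivial bundle with fiber $\BG_m^P$ and fiber
coordinates $y_p$.

\item[(Z3)] Over the pairs of disjoint divisors in $\BA^\beta\times\BA^\gamma$
there is an isomorphism $\oZ^{\beta+\gamma}\simeq\oZ^\beta\times\oZ^\gamma$
preserving the functions $y_p/Q_i'(w_p)$.

\item[(Z4)] For $P=\{p,q\}$, the $\BC[w_p,w_q]$-algebra $\BC[\tZ]$ is generated
by $y_p,y_q,(y_py_q/w_{pq})^{\pm1}$ if the colors are adjacent; by
$y_p^{\pm1},y_q^{\pm1},(y_p-y_q)/w_{pq}$ if they are equal; and by
$y_p^{\pm1},y_q^{\pm1}$ otherwise.
\end{enumerate}

\section{Coulomb zastava}

\subsection{Coulomb zastava with varying line bundles}
Let $\CN=(\CN_i)$ be line bundles on $E\times E^\alpha$. For
$\beta+\gamma=\alpha$, let $\bq\colon E^\beta\times E^\gamma\to E^\alpha$ be
the addition map. Let $\CN^\beta$ be the norm line bundle on
$E^\beta\times E^\gamma$, with fiber
$\bigotimes_i\bigotimes_{w\in D'_i}\CN_i|_{(w,D'+D'')}$ at $(D',D'')$. Let
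$\Delta_{ij}$ be the divisor where $D'_i$ meets $D''_j$. Put
\[\BU_\CN=\bigoplus_{\beta+\gamma=\alpha}
\bq_*\Big(\CN^\beta\big(\textstyle\sum_{i\to j}\Delta_{ij}\big)\Big).\]
Off the diagonals, the fiber of $\BU_\CN$ is
$\bigoplus_{S\subset P}\bigotimes_{p\in S}\CN_i|_{w_p}$. Nonzero vectors
$z_p\in\CN_i|_{w_p}$ define the \emph{Segre point} $[z^S]_{S\subset P}$ of the
bundle of lines $\BP\BU_\CN$, where $z^S=\prod_{p\in S}z_p$.

\begin{defn}
The Coulomb open zastava $\CZ^\alpha_\CN$ is the reduced closure of the set of
Segre points in the open part of $\BP\BU_\CN$ where the components $\beta=0$
and $\beta=\alpha$ are both nonzero.
\end{defn}

For line bundles pulled back from $E$, this is~\cite[Definition~3.5.1]{fmp}.
The torus $\Tad=\BG_m^I$ acts by rescaling the $\CN_i$.

\begin{lem}\label{restrict}
Let $Y\subset E^\alpha$ be locally closed. Isomorphisms $\CN_i\simeq\CN'_i$
over $E\times Y$ induce, functorially, an isomorphism
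$\CZ^\alpha_\CN|_Y\simeq\CZ^\alpha_{\CN'}|_Y$.
\end{lem}

\begin{proof}
They induce an isomorphism $\BU_\CN|_Y\simeq\BU_{\CN'}|_Y$, which depends only
on their restrictions to the universal divisors $D_i$. Since $D_i$ is finite
over $E^\alpha$, these restrictions extend to isomorphisms over a neighborhood
in $E^\alpha$ of any given point of $Y$. The extensions match the Segre points,
hence also their closures.
\end{proof}

\begin{thm}\label{unreduced}
Formula~\eqref{z} defines a $\Tad$-equivariant isomorphism
$\oZ^\alpha_\CK\simeq\CZ^\alpha_{\CN^\CK}$ over $E^\alpha$.
\end{thm}

The proof occupies the rest of this section.

\subsection{Generators}
Apply the same definition to the curve $\BA^1$ and trivial line bundles. For
$\lambda\in\BZ^P$ put
\[z^\lambda=\prod_pz_p^{\lambda_p},\qquad
\varepsilon_\lambda=\prod_{p\ne q}w_{pq}^{-\chi_{pq}\max(\lambda_p-\lambda_q,\,0)},\]
and identify a subset $S\subset P$ with its indicator vector. The ramification
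divisor of $\bq$ is $\sum_i\Delta_{ii}$. So the trace pairing identifies the
dual of $\bq_*\CO(\sum_{i\to j}\Delta_{ij})$ with
$\bq_*\CO(\sum_i\Delta_{ii}-\sum_{i\to j}\Delta_{ij})$. If $S$ has degree
$\beta$, the sections of the latter bundle are the functions
$\psi\varepsilon_S$, where $\psi\in\BC[w]$ is invariant under the stabilizer
$\fS_S$. The value of such a linear form at a Segre point is
\[M_{S,\psi}=\sum_{g\in\fS/\fS_S}g(\psi\,\varepsilon_S\,z^S).\]
Therefore the Coulomb open zastava of $\BA^1$ is the spectrum of the subalgebra
of $\BC(w)[z^{\pm1}]$ generated by all the $M_{S,\psi}$ and $1/z^P$.

\begin{prop}\label{gen}
This subalgebra equals $\BC[\oZ^\alpha]$.
\end{prop}

The proposition implies Theorem~\ref{unreduced}. Indeed, trivialize $\CK$ on
$W$, and trivialize $\CO(D_i)$ so that its canonical section is $Q_i$. By~(Z1)
and the proposition, the birational map~\eqref{z} is biholomorphic over
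$W^\alpha$. Hence it is biregular.

\subsection{Conditions along the diagonals}
Let $\CO_{pq}\subset\BC(w)$ be the local ring of the divisor $w_{pq}=0$, and put
$A_{pq}=\BC[\tZ]\otimes_{\BC[w]}\CO_{pq}$.

\begin{lem}\label{diag}
The algebra $\BC[\oZ^\alpha]$ consists of the $\fS$-invariant Laurent
polynomials $\sum c_\lambda(w)z^\lambda$ which have coefficients regular off
the diagonals and lie in every $A_{pq}$. The algebra $A_{pq}$ is generated over
$\CO_{pq}[z_k^{\pm1}:k\ne p,q]$ by

\textup{(a)} $z_p^{\pm1},\ z_q^{\pm1}$, if the colors are distinct and not
adjacent;

\textup{(b)} $w_{pq}z_p,\ z_q,\ (z_pz_q)^{\pm1}$, if $p\to q$;

\textup{(c)} $z_p^{\pm1},\ z_q^{\pm1},\ (z_p-z_q)/w_{pq}$, if the colors are
equal.
\end{lem}

\begin{proof}
The ring $\BC[w]$ is the intersection of the rings $\CO_{pq}$ with the ring of
functions regular off the diagonals. Tensoring with the flat module $\BC[\tZ]$
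preserves finite intersections. Taking invariants gives the first claim.

By (Z2)--(Z4), the second claim holds if $z_p,z_q$ are replaced by the
coordinates of the factor of degree two that corresponds to $\{p,q\}$. Our
$z_p$ differs from that coordinate by the unit
$\prod_{k\ne p,q}w_{pk}^{\chi_{pk}}$ of $\CO_{pq}$, and similarly for $z_q$. In
case~(c) the two units are congruent modulo $w_{pq}$. So the replacement does
not change the algebra generated.
\end{proof}

\subsection{Proof of Proposition~\ref{gen}}
Clearly $1/z^P$ lies in every $A_{pq}$. In cases (a) and~(b), so does each
summand of $M_{S,\psi}$. In case~(c), the summands containing exactly one of
$z_p,z_q$ are paired by the transposition of $p$ and $q$, and the others have no
pole. A pair adds up to a monomial in the other $z_k$ times
$(cz_p-c'z_q)/w_{pq}$, where $c,c'\in\CO_{pq}$ are congruent modulo $w_{pq}$.
This lies in $A_{pq}$. So all the generators belong to $\BC[\oZ^\alpha]$.

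Conversely, let $0\ne F=\sum c_\lambda z^\lambda\in\BC[\oZ^\alpha]$. Fix an
exponent $\lambda$ of $F$ with the largest euclidean norm $|\lambda|$.

\medskip

\emph{The ratio $\psi=c_\lambda/\varepsilon_\lambda$ is a polynomial.} We check
this along each diagonal. In case~(a), $\varepsilon_\lambda$ is a unit and
$c_\lambda$ is regular. In case~(b), the form of the generators shows that
$c_\lambda$ vanishes to order at least $\max(\lambda_p-\lambda_q,0)$, as
required. In case~(c), we must show that the pole of $c_\lambda$ has order at
most $|\lambda_p-\lambda_q|$.

In this case $A_{pq}$ is graded by the degrees in the $z_k$, $k\ne p,q$, and the
total degree in $z_p,z_q$. Let $F_0$ be the homogeneous component of $F$
containing $z^\lambda$, and suppose that it has a pole of order $n>0$. Expand
$F_0$ in powers of $(z_p-z_q)/w_{pq}$ with coefficients in
$\CO_{pq}[z^{\pm1}]$. The powers below $n$ have poles of smaller order, so
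$(w_{pq}^nF_0)|_{w_{pq}=0}$ is a nonzero multiple of $(z_p-z_q)^n$. Hence $F_0$
has two monomials whose degrees in $z_p$ differ by at least $n$. But by the
maximality of $|\lambda|$, all these degrees lie between $\lambda_p$ and
$\lambda_q$. So $n\le|\lambda_p-\lambda_q|$.

\medskip

\emph{The term $c_\lambda z^\lambda$ can be removed.} Write
$\lambda=nP+S_1+\dots+S_N$ with $n\in\BZ$ and $P=S_1\supset\dots\supset S_N$.
Then $\varepsilon_\lambda=\prod_l\varepsilon_{S_l}$. The polynomial $\psi$ is
invariant under the stabilizer of $\lambda$, so it is a polynomial in the power
sums of the sets $\{w_p:p\in S_l\cap P_i\}$. Thus $\psi$ is a sum of products
$\psi_1\cdots\psi_N$ with $\psi_l$ invariant under $\fS_{S_l}$. Let $\Phi$ be
the corresponding sum of products $(z^P)^n\prod_lM_{S_l,\psi_l}$.

The exponents of $\Phi$ have the form $\lambda'=nP+\sum S'_l$ with
$S'_l\in\fS S_l$, and
\[|\lambda|^2-|\lambda'|^2=2\sum_{l<m}\#(S'_m\smallsetminus S'_l).\]
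This is positive unless $S'_1\supset\dots\supset S'_N$. Such a chain is an
$\fS$-translate of $(S_l)$ and is determined by $\lambda'$. Therefore $\Phi$
has the same coefficients as $F$ on the orbit $\fS\lambda$, and its other
exponents are shorter. Subtracting such a $\Phi$ for each orbit of the largest
norm, we conclude by induction on the integer $|\lambda|^2$.\qed

\section{Reduced elliptic zastava}

\subsection{Symplectic structure}
Let $\CK'_i$ be line bundles on $E$. Local trivializations of the $\CK'_i$ turn
the $z_p$ into functions. The form $\Omega=\sum_pd\log z_p\wedge dw_p$ does not
depend on this choice, since another choice multiplies $z_p$ by a function of
$w_p$. As in~\cite[\S5.1]{fmp}, we normalize its bracket by $\{z_p,w_p\}=z_p$.

\begin{prop}\label{sympl}
The variety $\CZ^\alpha_{\CK'}$ is smooth, and $\Omega$ extends to a symplectic
form on it.
\end{prop}

\begin{proof}
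By Proposition~\ref{gen} we may work on $\oZ^\alpha$. By~(Z2) it is enough to
look over the general point of a diagonal, where Lemma~\ref{diag} applies. Only
the summands $p,q$ of $\Omega$ matter, and case~(a) is clear. In case~(b), the
functions $w_p$, $z_q$, $b=w_{pq}/z_q$, $c=z_pz_q$ are coordinates, and the two
summands add up to $d\log c\wedge dw_p+db\wedge dz_q$. In case~(c), $z_p,z_q$
are the values of a unit of $\BC[x]/(x-w_p)(x-w_q)$, which we write locally as
$\exp(b+cx)$. Then $b$, $c$, $u_1=w_p+w_q$, $u_2=(w_p^2+w_q^2)/2$ are
coordinates, and the sum is $db\wedge du_1+dc\wedge du_2$.
\end{proof}

\subsection{Hamiltonian reduction}
For either kind of zastava, let $\AJ$ be the composition of the projection to
$E^\alpha$ with the Abel--Jacobi map to $\prod_i\on{Pic}^{a_i}E$. Let
$Y_\cD\subset\oZ^\alpha_\CK$ and ${}^CY_\cD\subset\CZ^\alpha_{\CK'}$ be its
scheme-theoretic fibers, or \emph{levels}. Since $\AJ$ is flat, a level is
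smooth exactly where $\AJ$ is a submersion.

On $\CZ^\alpha_{\CK'}$ the map $\AJ$ is locally $(\sum_{p\in P_i}w_p)_{i\in I}$,
which is a moment map for $\Tad$. So the smooth locus of ${}^CY_\cD/\Tad$ is
symplectic. We denote its bracket by $\{,\}_{\CK'}$.

\begin{thm}\label{A}
For any $\CK$ and $\cD$, put
$\CK'_i=\CK^{-\alpha_i}\otimes\cD_i\otimes\bigotimes_{i\to j}\cD_j^{-1}$. There
is a natural isomorphism of stacks $Y_\cD/\Tad\simeq{}^CY_\cD/\Tad$.
\end{thm}

\begin{proof}
Locally on the product of linear systems $\prod_i|\cD_i|\subset E^\alpha$,
choose sections $s_i$ of $\cD_i$ with divisors $D_i$. They identify $\CO(D_i)$
with $\cD_i$, and hence $\CN^\CK_i$ with $\CK'_i$. By Theorem~\ref{unreduced}
and Lemma~\ref{restrict}, we get local equivariant isomorphisms
$Y_\cD\simeq{}^CY_\cD$. Replacing $s_i$ by $c_is_i$ composes such an
isomorphism with the $\Tad$-valued function
$(c_i\prod_{i\to j}c_j^{-1})_{i\in I}$. These functions form a cocycle, so the
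isomorphisms of the quotient stacks glue.
\end{proof}

Off the diagonals the isomorphism is $z_p=r_i(w_p)\in\CK'_i|_{w_p}$, with $s_j$
viewed as a section of $\cD_j$. This is also the coordinate form of the
isomorphism of~\cite{fmp}, see \S\S6.7, 6.8 there.

\begin{rem}\label{gerbe}
One cannot replace $\Tad$ by $T$ on both sides. Let $G=\on{SL}(2)$ and
$\alpha=2\alpha_1$, with $\CK^{\alpha_1}$ nontrivial. The pairs
$(s,t)\in H^0(\cD)\oplus H^0(\CK')$ without common zeros form the complement of
an irreducible hypersurface of bidegree $(2,2)$. The stacks $Y_\cD/T$ and
${}^CY_\cD/T$ are its quotients by $(c,u)\in\BG_m^2$, acting as
$(cus,cu^{-1}t)$ and as $(cs,u^2t)$ respectively. Their Picard groups
$\BZ^2/\BZ(4,0)$ and $\BZ^2/\BZ(2,4)$ are not isomorphic.
\end{rem}

\section{Feigin--Odesskii moduli space}

\subsection{The regular case}
Assume now that $\CK$ is \emph{regular}: $\CK^\beta$ is nontrivial for each
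root $\beta$, so that $H^0(\CK^\beta)=H^1(\CK^\beta)=0$. Filtering the
unipotent radical of $B_-$ by the height of roots, we see that a $B_-$-bundle
with associated $T$-bundle $\CK$ has a unique reduction to $\CK$, also in
families. Thus $\oZ^\alpha_\CK$ is the space of $B$-structures of degree
$\alpha$, with all $s_i\ne0$, on the fixed bundle $\CF=\Ind_T^G\CK$. The
adjoint bundle satisfies $H^0(\fg_\CF)=\ft$, so $T$ is the identity component
of $\on{Aut}\CF$.

Fix $\CL$ and put $\cD_i=\CL^{-\omega_i}\otimes\CK^{\omega_i}$. Then $Y_\cD$ is
the locus where the associated $T$-bundle is isomorphic to $\CL$. Its quotient
by $T$ is the open Feigin--Odesskii moduli space of~\cite[\S6.3]{fmp}:
\[\oM(\CF,\CL)=Y_\cD/T.\]
The map $Y_\cD/T\to Y_\cD/\Tad$ is \'etale, so Theorem~\ref{A} carries
$\{,\}_{\CK'}$ to the smooth locus of $\oM(\CF,\CL)$.

\subsection{Tangent spaces and the bracket}\label{bracket}
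A $B$-structure $\varphi$ defines subbundles
$\fn_\varphi\subset\fb_\varphi\subset\fg_\CF$. The tangent space to
$\oZ^\alpha_\CK$ at $\varphi$ is $H^0(\fg_\CF/\fb_\varphi)$, with dual
$H^1(\fn_\varphi)$. So a covector $\theta$ is represented by a finite
collection $\nu$ of principal parts with values in $\fn_\varphi$, through
$\theta(v)=\sum\Res(\nu,v)$. By Serre duality, $\theta$ annihilates the orbit
directions $\ft=H^0(\fg_\CF)$ exactly when $\nu$ is the collection of all
principal parts of a rational section $X$ of $\fg_\CF$. In that case
\[\Pi(\theta)=X\bmod\fb_\varphi\]
is a tangent vector, well defined modulo $\ft$. The map $\Pi$ is the
differential $d_2$ in the hypercohomology spectral sequence of
$\fn_\varphi\to\fg_\CF\to\fg_\CF/\fb_\varphi$, which defines the
Feigin--Odesskii bivector~\cite[\S6.2]{fmp}. Our sign convention is
$\{F_1,F_2\}_{FO}=dF_2(\Pi(dF_1))$.

The vectors tangent to the level are those that lift to
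$H^0(\fg_\CF/\fn_\varphi)$. Dually, the covectors conormal to the level are
those for which $X$ can be taken in $\fb_\varphi$. Hence $\Pi(\theta)$ is
tangent to the level, and depends only on the restriction of $\theta$ to it.

For a $\ft$-valued function $\tau$ on $E$, let $\tau_\varphi$ be the
corresponding section of $\fb_\varphi/\fn_\varphi=\ft\otimes\CO_E$.

\begin{lem}\label{pair}
Let $X$ be a rational section of $\fg_\CF$ and $\tau$ a rational $\ft$-valued
function, both regular except for at most simple poles at distinct points
$w_p$. Suppose that each $\nu_p=\Res_{w_p}X$ lies in $\fb_\varphi$ and has class
$\Res_{w_p}\tau$ modulo $\fn_\varphi$. Then $X-\tau_\varphi$ is a regular
section of $\fg_\CF/\fn_\varphi$, and it represents $\Pi(\theta)$ for the
covector
\[\theta(v)=\sum_p(\nu_p,v(w_p)),\qquad v\in H^0(\fg_\CF/\fn_\varphi).\]
\end{lem}

\begin{proof}
Regularity holds because the residues cancel. Lift $\tau_\varphi$ to a rational
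section $\tilde\tau$ of $\fb_\varphi$. The principal parts of $X-\tilde\tau$
have values in $\fn_\varphi$, and they represent the covector
$v\mapsto\theta(v)-\sum\Res(\tilde\tau,v)$. The last sum vanishes, since
$(\tilde\tau,v)$ is a rational function on $E$. Now apply the definition of
$\Pi$ to $X-\tilde\tau$.
\end{proof}

\subsection{Comparison of the brackets}
We can now state part~B.

\begin{thm}\label{B}
For regular $\CK$ and any $\CL$ of degree $-\alpha$, the brackets $\{,\}_{FO}$
and $\{,\}_{\CK'}$ coincide on the smooth locus of $\oM(\CF,\CL)$.
\end{thm}

\subsection{Proof of Theorem~\ref{B} off the diagonals}\label{generic}
Let $\varphi\in Y_\cD$ have distinct points $w_p$. Identify its $T$-bundle with
$\CL$, and trivialize $\CK$ and $\CL$ near the $w_p$. Then $\varphi$ is locally
a map from the $x$-line to $G/U$, and $v\in H^0(\fg_\CF/\fn_\varphi)$ is a
vector field along this map. We regard $s_i,t_i,r_i$ and their derivatives as
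functions of $x$, and write a prime for $d/dx$. Differentiating $s_i(w_p)=0$
and $z_p=r_i(w_p)$ gives
\begin{equation}\label{forms}
dw_p(v)=-\frac{vs_i}{s_i'}(w_p),\qquad \rho_p(v)=(v\log r_i)(w_p),
\end{equation}
where $\rho_p=d\log z_p-(r_i'/r_i)(w_p)\,dw_p$.

At our point $\Omega=\sum\rho_p\wedge dw_p$. Every covector on the reduced
space can be written as
\[\theta=\sum_p(m_p\rho_p-n_p\,dw_p),\qquad
\sum_{p\in P_i}m_p=0\ \text{ for all }i,\]
and its Hamiltonian vector for $\{,\}_{\CK'}$ is determined by
\begin{equation}\label{goal}
dw_p(v)=m_p,\qquad\rho_p(v)=n_p.
\end{equation}
We must find a representative $v$ of $\Pi(\theta)$ that satisfies~\eqref{goal}.

\subsubsection{The residues}
Define $\nu_p\in\fg$ by
\[(\nu_p,\xi)=\Big(m_p\,\xi\log r_i+n_p\,\frac{\xi s_i}{s_i'}\Big)(w_p),
\qquad\xi\in\fg.\]
By~\eqref{forms}, $\theta(v)=\sum_p(\nu_p,v(w_p))$. Since $s_i(w_p)=0$, and
since a Borel subalgebra is the orthogonal complement of its nilradical, the
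three parts of Lemma~\ref{weights} say that

(a) $\nu_p$ lies in $\fb_\varphi|_{w_p}$, with class $m_p\mu_i$ modulo
$\fn_\varphi$;

(b) $\nu_p$ lies in $\fb_-$, with Cartan component $m_p(\mu_i-\alpha_i)$;

(c) $(\nu_p,e_i)=n_p\,(t_i/s_i')(w_p)$.

\subsubsection{The Hamiltonian vector}
As $\sum_{p\in P_i}m_p=0$, there is a rational function $g_i$ on $E$ whose
principal parts are $m_p/(x-w_p)$, $p\in P_i$. Put
\[\tau=\sum_jg_j\mu_j,\qquad h=\sum_jg_j(\mu_j-\alpha_j).\]
By (b) and the vanishing of $H^1(\CK^\beta)$, the subbundle
$(\ft\otimes\CO_E)\oplus\bigoplus_{\beta<0}\CK^\beta$ of $\fg_\CF$ has a
rational section $X$ with Cartan component $h$ whose principal parts are
$\nu_p/(x-w_p)$, $p\in P$. By~(a) and Lemma~\ref{pair}, $v=X-\tau_\varphi$
represents $\Pi(\theta)$. Since $X$ has values in $\fb_-$,
Lemma~\ref{weights}(a),(b) gives
\begin{align*}
vs_i&=(\omega_i,h-\tau)\,s_i=-g_is_i,\\
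v\log r_i&=(\mu_i-\alpha_i,h)-(\mu_i,\tau)+(X,e_i)\frac{s_i}{t_i}
=(X,e_i)\frac{s_i}{t_i},
\end{align*}
where the last equality is~\eqref{euler}. Let $x$ tend to $w_p$. The first line
tends to $-m_ps_i'(w_p)$. The second tends to $(\nu_p,e_i)(s_i'/t_i)(w_p)$,
which is $n_p$ by~(c). In view of~\eqref{forms}, this proves~\eqref{goal}.

\subsection{Proof of Theorem~\ref{B} in general}\label{general}
A level may lie entirely over a diagonal, for instance if $a_i=a_j=1$ and
$\cD_i\simeq\cD_j$ with $i\ne j$. So we let the level vary. Let
$Z^{\on{reg}}\subset\oZ^\alpha_\CK$ be the open set where $\AJ$ is a
submersion, that is, the union of the smooth loci of all the levels. At each
$\varphi\in Z^{\on{reg}}$, both brackets are bilinear forms on the covectors
annihilating $\ft$. They agree off the diagonals, hence on a dense subset. It
remains to see that both depend holomorphically on $\varphi$.

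Over $W^\alpha$, trivialize $\CK|_W$, and trivialize $\CO(D_i)|_W$ so that its
canonical section is $\vartheta_i(x)=\prod_{p\in P_i}\sigma(x-w_p)$, where
$\sigma$ is the Weierstrass function. This trivializes $\CN^\CK$. By
Theorem~\ref{unreduced} and Proposition~\ref{sympl}, we get a holomorphic
symplectic form $\Omega_W$ on $\oZ^\alpha_\CK|_{W^\alpha}$ with moment map
$(\sum_{p\in P_i}w_p)\in\BC^I$. In particular, $T$ acts on $Z^{\on{reg}}$ with
finite stabilizers.

If two divisors $D_i$ have the same sum in $\BC$, the ratio of their functions
$\vartheta_i$ is elliptic. So the two resulting trivializations of $\cD_i|_W$
are proportional. It follows that the reduction of $\Omega_W$ at each level is
the bracket $\{,\}_{\CK'}$ of that level. This proves the claim for
$\{,\}_{\CK'}$.

As for $\{,\}_{FO}$, global sections of $\fg_\CF$ are semisimple, so
$H^0(\fn_\varphi)=0$ and dually $H^1(\fg_\CF/\fb_\varphi)=0$. The terms of the
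first page of the spectral sequence in~\S\ref{bracket} therefore form vector
bundles. On $Z^{\on{reg}}$ its differentials, which are the action map of $\ft$
and its dual, have constant rank. So $d_2=\Pi$ is a morphism of vector bundles.
Theorem~\ref{B} is proved.\qed

\subsection{An explicit formula}
Put $y_p=t_i(w_p)$. In the trivializations of~\S\ref{general} we have
$y_p=z_p\prod_{q:\,p\to q}\sigma(w_{pq})$. By Theorem~\ref{B}, the
Feigin--Odesskii brackets of the $w_p$ and of the ratios of $y$'s of one color
are obtained by the Leibniz rule from
\[\{w_p,w_q\}=0,\qquad\{y_p,w_q\}=\delta_{pq}y_p,\]
\[\{y_p,y_q\}=\begin{cases}
\zeta(w_p-w_q)\,y_py_q&\text{if the colors are adjacent},\\
0&\text{otherwise},\end{cases}\]
where $\zeta=\sigma'/\sigma$. This is the formula of~\cite[\S1.7]{fmp}.

\end{document}
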